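\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{propd}{Proposition D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Sym}{Sym}
\begin{document}
\title{Gonality and The Effective Cone of $C_{d}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every smooth curve $C$ of genus $g\geq 5$, we find the boundary of the effective cones of $C_{g-1}$ and $C_{g-2}$ in the $(\theta,x)$-plane. The answer depends only on $g$ and on whether the gonality is $2$, $3$ or larger. This removes the generality hypothesis from two theorems of Mustopa, and answers his question on the Clifford index in the negative.

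We also determine the effective cone of $C_d$ for a general $e$-gonal curve whenever $2g\geq(e-1)(ed-2)$, and for a general trigonal curve whenever $g-d$ is even.
\end{abstract}
\maketitle

\section{Introduction}
Let $C$ be a smooth complex projective curve of genus $g$, and let $C_d$ be its $d$-th symmetric power, where $2\leq d\leq g$. We write $x$ for the numerical class of the ample divisor $X_p=p+C_{d-1}$, and $\theta$ for the class pulled back from a theta divisor by the Abel map. By Theorem 3 of \cite{Kou}, the half-diagonal class $-\theta+(g+d-1)x$ spans one boundary ray of the effective cone in the $(\theta,x)$-plane. The other is spanned by $\theta-\mu_d(C)x$, where
$$\mu_d(C)=\sup\{t\in\QQ:\ \theta-tx\text{ is $\QQ$-effective on }C_d\}.$$

The main theorem of \cite{Mus1} computes $\mu_{g-1}$ for a general curve, and its sequel \cite{Mus2} computes $\mu_{g-2}$ for a general curve. Our first result computes both for all curves.

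\begin{thma}
Let $C$ be any curve of genus $g\geq5$. Then
\begin{align*}
\textnormal{(i)}\quad \mu_{g-1}(C)&=\begin{cases}2&\text{if $C$ is hyperelliptic,}\\ 1+\frac{1}{2g-3}&\text{otherwise;}\end{cases}\\
\textnormal{(ii)}\quad \mu_{g-2}(C)&=\begin{cases}3&\text{if $C$ is hyperelliptic,}\\ 2&\text{if $C$ is trigonal,}\\ 1+\frac{2}{g-2}&\text{otherwise.}\end{cases}
\end{align*}
\end{thma}

The hyperelliptic values come from Theorem G of \cite{Mus1}. The trigonal value in (ii) is recorded in \cite{Mus2}, where it is traced to \cite{Kou}, and the rest of (i) needs only the residuation argument of \cite{Mus1} and Martens' theorem. The real point is the last line of (ii), which includes bielliptic curves and smooth plane quintics.

Mustopa asked in \cite{Mus2} whether the effective cone of $C_{g-2}$ distinguishes curves of Clifford index $1$ from those of larger index. For a plane quintic his results give $\frac32\leq\mu_4\leq2$. Theorem A says that the value is $\frac32$, exactly as for a general curve of genus $6$, so the answer is no.

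Next we let $g-d$ be large. We know of no earlier published determination of $\mu_d(C)$ for a nonhyperelliptic curve with $3\leq d\leq g-3$; see \cite{BKLV} for an account of the problem.

\begin{thmb}
Let $e\geq3$ and $d\geq2$, and let $C$ be a general $e$-gonal curve of genus $g\geq\frac12(e-1)(ed-2)$. Then $\mu_d(C)=g-(e-1)(d-1)$.
\end{thmb}

The boundary divisor consists of those $D$ having two points in one fibre of the pencil. For $d=2$ it is a curve of self-intersection $(e-1)^2-g$, so the bound on $g$ is sharp; this case goes back to \cite{Kou}. For $e=3$ a second divisor takes over where Theorem B stops, and we can follow it through the remaining range of $d$.

\begin{thmc}
Let $C$ be a general trigonal curve of genus $g$, and let $2\leq d\leq g-2$.
\begin{itemize}
\item[(i)] If $3d\leq g+2$ or $g-d$ is even, then
$$\mu_d(C)=\max\Bigl\{g-2d+2,\ 1+\frac{g-d}{2}\Bigr\}.$$
\item[(ii)] In the remaining cases, $\bigl|\mu_d(C)-1-\frac{g-d}{2}\bigr|\leq\frac12$.
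\end{itemize}
\end{thmc}

All the exact values above are attained by effective divisors. For a general $e$-gonal curve, $\theta$ and $x$ span $N^1_{\mathbb R}(C_d)$ (Corollary 2.3 of \cite{Mus1}). We therefore obtain

\begin{propd}
In the situation of Theorem B or of \textnormal{(i)} of Theorem C, the effective cone of $C_d$ is closed, and is spanned by $-\theta+(g+d-1)x$ and $\theta-\mu_d(C)x$.
\end{propd}

Here is the idea of the proofs. The usual way to show that a divisor is extremal is to cover it by curves which it meets nonpositively. In Theorem B the obvious curves do this only for $g\geq(e-1)^2(d-1)$, and for a plane quintic the curves used in \cite{Mus2} fill up only a surface in $C_4$. We work instead with subordinate loci of dimension $1$ or $2$. An effective divisor may contain such a locus, but its leading term along the locus is a nonzero section of a twisted symmetric power of the conormal bundle, and this bundle can be computed. For Theorems B and C we do the computation in one critical genus, on a Hirzebruch surface, and reach the other genera by adding nodes. Nodal degenerations were used to study $C_2$ by Ciliberto--Kouvidakis \cite{CK} and Ross \cite{Ross}.

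We do not determine $\mu_d$ for a curve with general moduli when $d\leq g-3$, nor the exact value in (ii) of Theorem C. We expect that $\mu_{g-(e-1)n}=n+1$ on a general $e$-gonal curve of large genus, but our proof covers only $e=3$.

\bigskip

\textbf{Notation and Conventions:} The ground field is $\mathbb C$. As in \cite{Mus1}, \textit{general} means outside a countable union of proper subvarieties of the locus in question. A class is \textit{$\QQ$-effective} if it is the numerical class of an effective $\QQ$-divisor. $\PP(V)$ is the space of lines in $V$, and $K$ is the canonical bundle of $C$.

\section{Preliminaries on $C_d$}
\subsection{Subordinate Divisors}
For a line bundle $B$ on $C$, let $B^{[d]}$ be the rank $d$ bundle on $C_d$ with fibre $H^0(B|_D)$ at $D$. The following is the divisorial case of Lemma 3.2 in Chapter VIII of \cite{ACGH}.

\begin{lem}\label{sub}
If $V\subseteq H^0(B)$ has dimension $d$, the determinant of $V\otimes\cO\to B^{[d]}$ vanishes on an effective divisor $\Gamma_d(B,V)$ of class $\theta-(g+d-1-\deg B)x$. \hfill\qedsymbol
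\end{lem}

We omit $V$ when it is all of $H^0(B)$. Let $\pi:C\to\PP^1$ have degree $e$, and put $A=\pi^*\cO(1)$. Taking $V=\pi^*H^0(\cO(d-1))$ gives a divisor
\begin{equation}\label{Ed}
\mathfrak E_d\equiv\theta-\bigl(g-(e-1)(d-1)\bigr)x,
\end{equation}
supported on those $D$ which are not embedded by $\pi$. If $e=3$, then $h^0(K\otimes A^{-n})\geq g-2n$ by Riemann--Roch, and Lemma \ref{sub} shows that
\begin{equation}\label{trig}
\theta-(n+1)x\quad\text{is effective on }C_{g-2n}.
\end{equation}

Let $F_i$ and $\Delta_{ij}$ be the fibre and diagonal classes on the cartesian power $C^d$. By the formula for the diagonal class, the pullback of $\theta-tx$ to $C^d$ is
\begin{equation}\label{cart}
(g+d-1-t)\sum_iF_i-\sum_{i<j}\Delta_{ij}.
\end{equation}
Pushing forward, we see that this class is $\QQ$-effective if and only if $\theta-tx$ is.

\subsection{Pencils of Degree $g-1$}
A basepoint-free pencil of degree $g-1$ defines a map $\gamma:C\to C_{g-2}$, which sends $q$ to the residual of $q$ in the member through $q$. Its composite with the Abel map is an Abel--Jacobi embedding up to sign. For general $p$, the curve meets $X_p$ transversally at the other $g-2$ points of the member through $p$. Thus
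\begin{equation}\label{pencil}
\deg\gamma^*\theta=g,\qquad \deg\gamma^*x=g-2.
\end{equation}

The next statement is the existence result used by Green and Lazarsfeld in their proof of Petri's theorem \cite{GL}; see also \cite{Laz} and Exercise batch F in Chapter VIII of \cite{ACGH}.

\begin{prop}\label{GL}
If $C$ has genus $g\geq5$ and is not hyperelliptic, trigonal or a plane quintic, then it carries a line bundle $M$ of degree $g-1$ with $h^0(M)=2$ such that $M$ and $K\otimes M^{-1}$ are both basepoint-free. \hfill\qedsymbol
\end{prop}

These conditions are open on $W^1_{g-1}(C)$, whose components have dimension at least $g-4\geq1$. So we may also require $M^{2}\not\cong K$.

\subsection{Specialization}
\begin{lem}\label{spec}
In a family of smooth curves over an irreducible base, if $\theta-tx$ is $\QQ$-effective on the $d$-th symmetric power of a general fibre, then it is so for every fibre, and also for the geometric generic fibre.
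\end{lem}
\begin{proof}
The effective divisors whose class is a positive multiple of $\theta-tx$ are parametrized by countably many schemes, each proper over the base. One of them must dominate the base, and hence surject onto it.
\end{proof}

\section{Leading Terms Along Subordinate Loci}
Let $(B,V)$ be a basepoint-free linear series on $C$ of degree greater than $d$, and let $h$ be the hyperplane class on $\PP(V)$. The bundle $E=B^{[d]}\boxtimes\cO(1)$ on $C_d\times\PP(V)$ has a tautological section, with zero scheme
$$T=\{(D,[\sigma]):\ D\leq\operatorname{div}(\sigma)\}.$$
The projection $T\to\PP(V)$ is finite, and it is \'etale over the open set of reduced members. So $T$ is a local complete intersection of codimension $d$, all of its components dominate $\PP(V)$, and it is reduced. We will use the following evident fact to compute intersections:
\begin{itemize}
\item[$(*)$] Near a point $(D,[\sigma])\in T$ with $\operatorname{div}(\sigma)$ reduced and $p\in D$, the pullback of $X_p$ equals the pullback of the hyperplane of sections vanishing at $p$.
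\end{itemize}

If $Y$ is the normalization of a component of $T$, we put
$$\cN=\ker\bigl(E^*|_Y\longrightarrow V^*\otimes\cO_Y(-h)\bigr),$$
the map being dual to evaluation. Pullbacks to $Y$ will be left out of the notation.

\begin{prop}\label{lead}
Let $\cM$ be a line bundle on $C_d$ with a nonzero section. Then for some such $Y$ and some $u\geq0$, the sheaf $\cM\otimes\Sym^u\cN$ has a nonzero section over an open set $Y^\circ\subseteq Y$ on which $\cN$ is locally free and whose complement has codimension at least $2$.
\end{prop}
\begin{proof}
Pull the section back to $C_d\times\PP(V)$, and let $w$ be the largest integer for which it lies in $\cM\otimes I_T^w$. Its image in
$$\cM\otimes I_T^w/I_T^{w+1}\cong\cM\otimes\Sym^wE^*|_T$$
is nonzero. Since $T$ is reduced, it stays nonzero on the normalization $Y$ of some component.

The sheaf $\mathcal Q=E^*|_Y/\cN$ embeds in $V^*\otimes\cO_Y(-h)$. So it is torsion-free, and it is locally free on an open set $Y^\circ$ with complement of codimension at least $2$. Over $Y^\circ$, the bundle $\Sym^wE^*$ has a filtration with quotients $\Sym^u\cN\otimes\Sym^{w-u}\mathcal Q$. One of these has a nonzero section after twisting by $\cM$. Finally, $\Sym^{w-u}\mathcal Q$ embeds in a trivial bundle because $h$ is effective, and projection to a suitable factor gives the result.
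\end{proof}

We need $\cN$ in two situations.

\subsection{Complete Series}
Let $\cD$ and $\cD'$ be the divisors on $C\times Y$ whose fibres are $D$ and $\operatorname{div}(\sigma)-D$, and let $\rho:C\times Y\to Y$ be the projection.

\begin{lem}\label{complete}
If $V=H^0(B)$, then
$$\cN\cong\rho_*K(-\cD')\big/\bigl(H^0(K\otimes B^{-1})\otimes\cO_Y(-h)\bigr),$$
where the subsheaf is embedded by multiplication with $\sigma$.
\end{lem}
\begin{proof}
We have $\cO(\cD+\cD')\cong B\boxtimes\cO_Y(h)$. So duality for the finite flat map $\cD\to Y$ gives $E^*|_Y\cong\rho_*(K(-\cD')|_{\cD})$. Now push forward the sequence
$$0\to (K\otimes B^{-1})\boxtimes\cO_Y(-h)\to K(-\cD')\to K(-\cD')|_{\cD}\to0.$$
Under Serre duality, the connecting homomorphism is the map defining $\cN$.
\end{proof}

\subsection{Curves on Hirzebruch Surfaces}
Let $\pi:S\to\PP^1$ be $\mathbb F_0$ or $\mathbb F_1$, with fibres $S_y$, and let $\Sigma$ be a section of self-intersection $0$ or $1$ respectively. Let $C\subset S$ be a smooth irreducible curve of degree $e\geq3$ over $\PP^1$ with $C\cdot\Sigma>d$. We take $B=\cO_C(\Sigma)$ and $V=H^0(S,\cO(\Sigma))$.

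\begin{lem}\label{ruled}
If $\theta-tx$ is $\QQ$-effective on $C_d$, then $\theta-tx+u(ex-2h)$ is $\QQ$-effective on some $Y$, for some rational $u\geq0$.
\end{lem}
\begin{proof}
For $y\in\PP^1$, let $X_y$ be the sum of the divisors $X_p$ over the $e$ points $p$ of $C\cdot S_y$. The determinant of $B^{[d]}\to B(S_y)^{[d]}$ has divisor $X_y$. Hence every local functional $\phi$ on $B^{[d]}$ extends to a map $B(S_y)^{[d]}\to\cO(X_y)$, and so induces
$$\widetilde\phi:H^0(S,\cO(\Sigma+S_y))\otimes\cO_Y\longrightarrow\cO_Y(X_y).$$
If $\phi$ kills $V$, then $\widetilde\phi$ factors through
$$H^0(S,\cO(\Sigma+S_y))/V\cong H^0(S_y,\cO(1)).$$
It also kills the multiples of $\sigma$, because they vanish on $D$. The restriction $\sigma|_{S_y}$ is nonzero outside codimension $2$, and there the cokernel of $\cO_Y(-h)\to H^0(S_y,\cO(1))\otimes\cO_Y$ is $\cO_Y(h)$. So $\widetilde\phi$ is a local section of $\cO_Y(X_y-h)$. Twisting by $\cO_Y(-h)$, we obtain a map
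$$\cN\longrightarrow\cO_Y(X_y-2h)$$
defined outside codimension $2$.

Choose distinct $y_1,\dots,y_d\in\mathbb A^1$. At a general point of $Y$ the points of $D$ lie in distinct fibres. If $\tau\in V$ vanishes at none of them, the sections $\tau/(\pi-y_j)$ span $H^0(B|_D)$, by Cauchy's determinant. Hence
$$\cN\longrightarrow\bigoplus_j\cO_Y(X_{y_j}-2h)$$
is injective. Every summand has class $ex-2h$. The lemma now follows from Proposition \ref{lead}, since sections of line bundles on the normal variety $Y$ extend across codimension $2$.
\end{proof}

\section{Adding a Node}
\begin{prop}\label{node}
Let $C$ be a curve of genus $g$ with a map of degree $e\geq3$ to $\PP^1$, and let $C'$ be general among curves of genus $g+1$ with such a map. Then
$$\mu_d(C')\leq\mu_d(C)+1\qquad\text{and}\qquad\mu_{d+1}(C')\leq\mu_d(C).$$
\end{prop}
\begin{proof}
Identify two points $p,q$ in an unramified fibre of $C\to\PP^1$. The resulting nodal curve is the special fibre of a one-parameter family $\mathcal C$ whose other fibres are smooth $e$-sheeted covers of $\PP^1$. Indeed, it suffices to create two simple branch points near the image of $p$, each exchanging the sheets through $p$ and $q$.

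Let $n\in\{d,d+1\}$, and suppose that $\theta-tx$ is $\QQ$-effective on $C'_n$. Put $\lambda=g+n-t$. By Lemma \ref{spec} and \eqref{cart}, after a finite base change there are an integer $m>0$, a line bundle $L$ of degree $m\lambda$ on the generic fibre, and a nonzero section $f$ of $L^{\boxtimes n}$ whose divisor is symmetric and contains each diagonal $m$ times.

The surface $\mathcal C$ now has local equation $ab=s^k$ at the node, so it is $\QQ$-factorial. Replacing $f$ by a power, we may assume that $L$ extends to a line bundle on $\mathcal C$. The $n$-th fibre power of $\mathcal C$ is normal, with integral special fibre. After multiplication by a power of $s$, the section $f$ is therefore regular, and is not identically zero on that fibre.

Consider a point at which the $i$-th and $j$-th coordinates are the node and the others are smooth points. The local equations are $ab=a'b'=s^k$, and $\Delta_{ij}$ has ideal $I=(a-a',b-b')$. This is the flat pullback of the ideal of a plane in the quadric cone $ab=a'b'$, whose powers are reflexive. So the powers of $I$ are reflexive, and $f\in I^m$. On the branch $b=a'=s=0$ the ideal $I$ restricts to $(a,b')$.

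Now pull the limit of $f$ back to $C^n$, remove $m$ copies of each diagonal from its divisor, and divide by $m$. We get a symmetric effective $\QQ$-divisor
$$Z\equiv\lambda\sum_iF_i-\sum_{i<j}\Delta_{ij}$$
with multiplicity at least $1$ along each locus $\{z_i=p,\ z_j=q\}$.

If $n=d$, then \eqref{cart} shows that $\theta-(t-1)x$ is $\QQ$-effective on $C_d$. This proves the first inequality.

Let $n=d+1$, and let $c\geq0$ be the coefficient in $Z$ of the divisors $\{z_i=p\}$. Restrict $Z-c\sum_i\{z_i=p\}$ to $\{z_n=p\}\cong C^d$. The result is effective of class
$$(\lambda-c-1)\sum_{i\leq d}F_i-\sum_{i<j\leq d}\Delta_{ij},$$
and it contains each divisor $\{z_i=q\}$ with coefficient at least $\max\{1-c,0\}$. Hence $(\lambda-2)\sum F_i-\sum\Delta_{ij}$ is $\QQ$-effective on $C^d$. Since $\lambda-2=g+d-1-t$, the class $\theta-tx$ is $\QQ$-effective on $C_d$.
\end{proof}

\section{Proofs of The Main Results}
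\subsection{Arbitrary Curves}
In this subsection we prove Theorem A. The hyperelliptic cases are in Theorem G of \cite{Mus1}, so let $C$ be nonhyperelliptic.

\medskip

\textit{Proof of (i):} By Martens' theorem, the divisors which move in a pencil form a subset of codimension at least $2$ in $C_{g-1}$. On its complement, sending $D$ to the unique member of $|K(-D)|$ is a regular involution $\tau$. So $\tau^*$ preserves the effective cone. We have $\tau^*\theta=\theta$. Also $\tau^*X_p=\Gamma_{g-1}(K(-p))$, so $\tau^*x=\theta-x$. Thus $\tau^*$ takes the half-diagonal class $-\theta+(2g-2)x$ to $(2g-3)\theta-(2g-2)x$, which therefore spans the other boundary ray. \hfill\qedsymbol

\medskip

\textit{Proof of (ii):} We first recall the trigonal case. Clifford's theorem gives $h^0(A(p))=2$ for all $p$, and $h^0(A^2)=3$. So $|K\otimes A^{-1}|$ is basepoint-free and does not contract the fibres of $\pi$. It contains $|A|$ up to a fixed divisor, and $\pi$ has prime degree, so it is birationally very ample. By uniform position, $\Gamma_{g-2}(K\otimes A^{-1})$ is irreducible, and is covered by the curves $\gamma$ of the basepoint-free pencils $|K\otimes A^{-1}(-D_0)|$ with $D_0\in C_{g-4}$ general. Its class $\theta-2x$ has degree $4-g<0$ on these curves by \eqref{pencil}. Hence it spans a boundary ray.

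Now suppose that $C$ has gonality at least $4$. The class $(g-2)\theta-gx$ is $\QQ$-effective on $C_{g-2}$ for a general curve by Proposition III of \cite{Mus2}, and so for $C$ by Lemma \ref{spec}. Let $\cM$ be a line bundle on $C_{g-2}$ with a nonzero section. By \eqref{pencil}, it suffices to find a basepoint-free pencil of degree $g-1$ with $\deg\gamma^*\cM\geq0$.

\smallskip

\textit{Case 1: $C$ is not a plane quintic.} Take $M$ as in Proposition \ref{GL}, with $M^2\not\cong K$. Put $M'=K\otimes M^{-1}$, $W=H^0(M)$ and $W'=H^0(M')$. We apply Proposition \ref{lead} to $(M,W)$. Here $Y=C$, the map to $C_{g-2}$ is $\gamma$, the divisor $\cD'$ is the diagonal, and $\cO_Y(h)=M$. By Lemma \ref{complete},
$$\cN\cong R/(M^{-1}\otimes W'),\qquad R=\ker\bigl(H^0(K)\otimes\cO_C\to K\bigr).$$

By the basepoint-free pencil trick, the kernel of $W\otimes W'\to H^0(K)$ is $H^0(M'\otimes M^{-1})=0$. Let $R_0=R\cap(W\otimes W'\otimes\cO_C)$. Since both pencils are basepoint-free,
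$$R_0/(M^{-1}\otimes W')\cong\ker(M\otimes W'\to K)\cong M\otimes M'^{-1},$$
and this line bundle has degree $0$. The quotient $R/R_0$ embeds in the trivial bundle with fibre $H^0(K)/(W\otimes W')$. So $\cN$, and with it every $\Sym^u\cN$, has a filtration whose quotients are line bundles of degree at most $0$. A nonzero section of $\cM\otimes\Sym^u\cN$ thus forces $\deg\gamma^*\cM\geq0$.

\smallskip

\textit{Case 2: $C$ is a plane quintic.} We apply Proposition \ref{lead} to the complete series $|\cO_C(1)|$. Now $Y$ is the smooth surface of pairs $(q,\ell)$, where $\ell$ is a line through $q\in C$, and $D=\ell\cdot C-q$. Since $K=\cO_C(2)$, Lemma \ref{complete} identifies $\cN$ with the bundle of quadratic forms vanishing at $q$, modulo those vanishing on $\ell$. It is locally free of rank $2$, with fibre $H^0(\cO_\ell(2)(-q))$. So $\cM\otimes\Sym^u\cN$ has a nonzero section $f$ on all of $Y$.

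Choose $(q,\ell)$ with $f(q,\ell)\neq0$. The evaluations at points $o\in\ell\setminus C$ are pairwise nonproportional functionals on the two-dimensional space $H^0(\cO_\ell(2)(-q))$. A nonzero binary form has finitely many roots, so we may choose $o$ such that evaluation at $o$ does not kill $f(q,\ell)$.

The lines through $o$ cut out a basepoint-free pencil of degree $5$. They define a curve $Y_o\cong C$ in $Y$, which maps to $C_4$ by the corresponding $\gamma$. Evaluating quadratic forms at a fixed vector over $o$ gives a map $\cN|_{Y_o}\to\cO_{Y_o}$. Its $u$-th power sends $f$ to a section of $\gamma^*\cM$ which is nonzero at $(q,\ell)$. Hence $\deg\gamma^*\cM\geq0$. \hfill\qedsymbol

\subsection{Curves of Fixed Gonality}
We begin with the critical genus.

\begin{prop}\label{critical}
For $e\geq3$ and $d\geq2$ there is a curve $C$ of genus $g_0=\frac12(e-1)(ed-2)$, with a map of degree $e$ to $\PP^1$, such that $\mathfrak E_d$ spans a boundary ray of the effective cone of $C_d$.
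\end{prop}
\begin{proof}
Write $\mathfrak E_d\equiv\theta-t_0x$. We take $C$ on a Hirzebruch surface as specified below, and suppose that $\theta-tx$ is $\QQ$-effective for some $t>t_0$. The map $Y\to C_d$ is generically finite, since two distinct irreducible members of $|\Sigma|$ share at most one point. So $x$ is big on $Y$. By Lemma \ref{ruled}, for some $Y$ and some $u\geq0$,
\begin{equation}\label{big}
\mathfrak E_d+u(ex-2h)\quad\text{is big on }Y.
\end{equation}
We will contradict this. Note that $\pi$ embeds each irreducible member of $|\Sigma|$, so $\mathfrak E_d$ can meet $Y$ only over reducible members.

\smallskip

\textit{Case 1: $ed$ is even.} Let $C\subset\mathbb F_0$ be smooth with $C\cdot S_y=e$ and $C\cdot\Sigma=ed/2$. Its genus is $g_0$. Here $Y$ is a curve, and it misses $\mathfrak E_d$. Summing $X_p$ over the points of a general member of the pencil and using $(*)$, we get $(ed/2)x\equiv dh$ on $Y$. So both terms in \eqref{big} have degree $0$, a contradiction.

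\smallskip

\textit{Case 2: $ed$ is odd.} Let $\Sigma_0\subset\mathbb F_1$ be the $(-1)$-curve, put $N=e(d-1)/2$, and let $C$ be a general member of the very ample system $|e\Sigma+NS_y|$. It meets $\Sigma_0$ transversally in $N$ points, and its genus is $(e-1)N+\binom{e-1}{2}=g_0$.

The reducible members $\Sigma_0+S_y$ of $|\Sigma|$ form a line $\Lambda\subset\PP(V)=\PP^2$. The finite map $Y\to\PP^2$ is \'etale over a general point of $\Lambda$, so the pullback $Z$ of $\Lambda$ is reduced. Say that a component of $Z$ has \textit{type $i$} if, at its general point, $D$ has $i$ points on $S_y$ and $d-i$ points on $\Sigma_0$. Let $Z_i$ be the sum of the components of type $i$, and put
$$Z_+=\sum_{i\geq2}(i-1)Z_i.$$
The divisor $\mathfrak E_d|_Y$ has the same support as $Z_+$. Along $Z_0$ we have $D\leq C\cdot\Sigma_0$, so $D$ is embedded by $\pi$. Hence $Z_0$ and $Z_+$ are disjoint.

For $p\in C\cap\Sigma_0$, the hyperplane of sections vanishing at $p$ is $\Lambda$. By $(*)$, the sum of these $N$ divisors $X_p$ is $\sum_i(d-i)Z_i$. Subtracting $(d-1)Z$, we find that $Z_0-Z_+$ is Cartier, and
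\begin{equation}\label{rel}
Z_0-Z_+\equiv Nx-(d-1)h=\tfrac{d-1}{2}(ex-2h).
\end{equation}
Being disjoint, $Z_0$ and $Z_+$ are each Cartier.

Let $Z'$ be a component of type $i$, and let $y$ be general. For each of the $e$ points $p\in C\cap S_y$, the hyperplane of sections vanishing at $p$ meets $\Lambda$ transversally at $\Sigma_0+S_y$. At each of the $h\cdot Z'$ points of $Z'$ over this member, $D$ contains exactly $i$ of these points $p$. So $(*)$ gives $ex\cdot Z'=i\,h\cdot Z'$.

Put $G=Z_0+Z_+$. By \eqref{rel} and disjointness, a component $Z'$ of $G$ of type $i$ satisfies
$$G\cdot Z'=-\tfrac{d-1}{2}\,|i-2|\;h\cdot Z'\leq0.$$
It follows that $G$ is not big. Indeed, on a resolution of $Y$, the positive part $P$ of its Zariski decomposition satisfies $0\leq P\leq G$, so that $P^2=P\cdot G\leq0$. On the other hand, \eqref{rel} and the description of $\mathfrak E_d|_Y$ show that $cG-\mathfrak E_d-u(ex-2h)$ is $\QQ$-effective for large $c$. This contradicts \eqref{big}.
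\end{proof}

\textit{Proof of Theorem B:} The lower bound is \eqref{Ed}. For $g=g_0$ the upper bound follows from Proposition \ref{critical} and Lemma \ref{spec}. For larger $g$ it follows by induction from the first inequality of Proposition \ref{node}. \hfill\qedsymbol

\medskip

\textit{Proof of Theorem C:} If $3d\leq g+2$, the maximum in (i) is $g-2d+2$, and the assertion is Theorem B. Assume then that $3d>g+2$, and write $g-d=2n+\epsilon$ with $n\geq1$ and $\epsilon\in\{0,1\}$. Then $d\geq n+1$.

By Theorem B, a general trigonal curve of genus $3n+1+\epsilon$ has $\mu_{n+1}=n+1+\epsilon$. Applying the second inequality of Proposition \ref{node} a total of $d-n-1$ times gives
$$\mu_d(C)\leq n+1+\epsilon.$$
Conversely, $\theta-(n+1)x$ is effective on $C_{d+\epsilon}$ by \eqref{trig}. If $\epsilon=1$, restriction to a general $X_p$ shows that it is effective on $C_d$ as well. So $\mu_d(C)\geq n+1$. This proves (i) when $\epsilon=0$ and (ii) when $\epsilon=1$. \hfill\qedsymbol

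\end{document}
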